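\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{lemmaA}{Lemma A}
\theoremstyle{remark}
\newtheorem*{not*}{Notation}
\newtheorem*{facts*}{Facts}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\eps{\varepsilon}
\def\Tr{\operatorname{Tr}}

\begin{document}

\title{Almost Euclidean sections of convex bodies\\ using few random bits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By Milman's theorem, a norm on $\R^N$ whose maximum on the sphere is at most
$K$ times its mean is almost Euclidean on a random subspace of dimension
$k\le cN/K^2$. We prove that such a subspace can be generated, without
looking at the norm, from $O(kK^2+k\log^3(N/k))$ random bits. We also prove
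that $\Omega(kK^2+k\log(N/k))$ bits are necessary when $K\ge2$ and
$k\ge C\log N$. In particular, the full theorem requires $\Theta(N)$ random bits.
\end{abstract}

\section{Introduction}

We study the amount of randomness in Dvoretzky's theorem. Let $|\cdot|$ be the
Euclidean norm on $\R^N$, and let $\sigma$ be the uniform probability measure on
the unit sphere. To any norm $\|\cdot\|$ on $\R^N$ one attaches the numbers
\[ b=\max_{|x|=1}\|x\|,\qquad M=\int\|x\|\,d\sigma(x). \]
We call the norm {\em $K$-regular} if $b\le KM$. For example, $b/M$ is bounded
for $\ell_1$, and has order $N^{1/2-1/q}$ for $\ell_q$ with $2<q<\infty$.

A subspace $E$ is {\em $\eps$-spherical} if, for some $r>0$,
\begin{equation}\label{emb}
r|x|\le\|x\|\le(1+\eps)r|x|\quad\text{for every } x\in E.
\end{equation}
It is {\em $D$-Euclidean} if the norm on $E$ is within a factor $D$ of some
Euclidean norm, not necessarily a multiple of $|\cdot|$.

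Milman's form of Dvoretzky's theorem \cite{M,FLM} states that, for a
$K$-regular norm, a uniformly random subspace of dimension
$k\le c_\eps N/K^2$ is $\eps$-spherical with high probability. The proof gives
no way to point at such a subspace.

Artstein-Avidan and Milman \cite{AM} asked how many random bits are needed
in constructions of this kind. For sections of the cross-polytope with
proportional dimension and bounded distortion they used $O(N\log N)$ bits.
Lovett and Sodin \cite{LS} reduced this to $O(N)$, and predicted that a
sublinear bound would need ideas beyond the usual net argument. Later,
Guruswami, Lee and Wigderson \cite{GLW} and Indyk and Szarek \cite{IS} reached
$N^\gamma$ bits for every $\gamma>0$. There are also explicit sections of the
cross-polytope with slowly growing distortion \cite{GLR}, and explicit
low-dimensional sections for permutation invariant norms \cite{F}. These
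improvements rely on the structure of the particular norm.

In this work we treat all norms, and prove nearly matching upper and lower
bounds.

\begin{thm}\label{upper}
Fix $0<\eps<1/2$. Let $K\ge1$ and $1\le k\le c_\eps N/K^2$. A $k$-dimensional
subspace $E$ of $\R^N$ can be generated in polynomial time from
\[ O\big(kK^2+k\log^3(N/k)\big) \]
random bits, so that for every $K$-regular norm, $E$ is $\eps$-spherical with
probability at least $1-2^{-k}$.
\end{thm}

One may take $c_\eps=c\eps^2/\log(1/\eps)$, as in Milman's proof. The number of
bits is always $O(N)$, and it is $o(N)$ as soon as $k=o(N/K^2)$.

The lower bounds allow unlimited computation, any fixed distortion, and any
positive probability of success. The first also allows access to the norm.

\begin{thm}\label{lower}
For every $D\ge1$ there is $c_D>0$ such that the following hold.
\begin{enumerate}
\item Let $K\ge1/c_D$ and $c_D^{-1}\log N\le k\le N$. Suppose that an algorithm uses
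$B$ random bits and at most $Q\ge1$ adaptive evaluations of the norm, and that for
every $K$-regular norm it outputs a $D$-Euclidean subspace of dimension $k$
with positive probability. Then
\[ B+\log Q\ge c_D\,kK^2. \]
\item Let $c_D^{-1}\log\log N\le k\le c_DN$. Suppose that a family $\mathcal F$ of
$k$-dimensional subspaces contains a $D$-Euclidean member for every
$2$-regular norm in John's position. Then
\[ \log|\mathcal F|\ge c_D\,k\log(N/k). \]
\end{enumerate}
\end{thm}

John's position means that the Euclidean ball is the ellipsoid of largest
volume in the unit ball of the norm. In this position a random subspace of
dimension $c\log N$ is almost Euclidean. By part 2, this classical form of
Dvoretzky's theorem needs $\Omega(\log^2N)$ random bits: no family of
polynomial size serves all the norms.

\begin{cor}\label{tight}
Fix $\eps$. Let $K\ge2$ and $C\log N\le k\le c'_\eps N/K^2$, and assume that
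$\log^3(N/k)=O(K^2)$. Then the least possible number of random bits in
Theorem~\ref{upper} is $\Theta(kK^2)$. If also $K\ge C$, then
$2^{\Theta(kK^2)}$ evaluations of a $K$-regular norm are necessary and
sufficient to find an $\eps$-spherical subspace of dimension $k$
deterministically.
\end{cor}

The assumption on $\log(N/k)$ holds whenever $K\ge\log^{3/2}N$. It also holds
for every $K$ when $k$ has the largest order $N/K^2$, and then the answer is
$\Theta(N)$. Thus the linear bound of \cite{LS} is the right one for general
bodies, and the savings of \cite{GLW,IS} cannot follow from the values of $b$
and $M$ alone.

We do not construct an explicit section of the cross-polytope with
proportional dimension and bounded distortion; that problem remains open. We
also leave open the correct power of $\log(N/k)$ when $K$ is small.

The usual proof of (\ref{emb}) shows that $r$ is close to $M$. With $o(N)$ bits
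this is false in general, since the norm may be much smaller than $M$ on every
possible output (Lemma~\ref{hide}). We therefore give up control of $r$. We
halve the dimension repeatedly, and show that the maximum of the norm can stay
abnormally large only if its mean does so too.

\begin{not*}
Logarithms are to base $2$. The letters $c,C$ denote positive universal
constants that may change from line to line. The constants implicit in
Theorem~\ref{upper} and Corollary~\ref{tight} depend on $\eps$. We write $g$ for a
standard Gaussian vector. For a compact set $T\subset\R^d$,
\[ \|x\|_T=\max_{y\in T}\langle y,x\rangle,\qquad
b(T)=\max_{y\in T}|y|,\qquad w(T)=\E\|g\|_T. \]
Our subspaces are specified by products of plane rotations through rational
multiples of $\pi$, so a basis can be computed to any polynomial number of
digits in polynomial time.
\end{not*}

\section{Construction}\label{constr}

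We use the following standard facts; see for example \cite{AGM}.

\begin{facts*}\hfill
\begin{enumerate}
\item (Concentration.) If $F$ is $1$-Lipschitz on $S^{d-1}$ and has mean zero, then
$\sigma\{|F|>t\}\le Ce^{-ct^2d}$, and hence $\|F\|_{L_p}\le C\sqrt{p/d}$ for $p\ge1$.
For a unit vector $v$, $\sigma\{|\langle\cdot,v\rangle|>t\}\le2e^{-t^2d/2}$.
If $F$ is $1$-Lipschitz on $\R^d$, then $F(g)$ has variance at most $1$.
\item (Sudakov.) If $T$ contains $m$ points at mutual distances at least $\rho$,
then $w(T)\ge c\rho\sqrt{\log m}$. Conversely, $w(T)\le Cb(T)\sqrt{\log|T|}$ for finite $T$.
\item (Sudakov--Fernique.) If $T$ is finite, $a\ge0$, and $|\Phi y-\Phi y'|\ge a|y-y'|$
for all $y,y'\in T$, then $w(\Phi T)\ge a\,w(T)$.
\item (Nets.) For $0<\eta\le1/2$, the sphere $S^{k-1}$ has an $\eta$-net with at most
$(1+2/\eta)^k$ points. The maximum of a seminorm on the sphere is at most twice
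its maximum on the net. If a norm is within $\theta r$ of $r$ on the net, where
$\theta\le1$, then it is within $C(\theta+\eta)r$ of $r$ on the sphere.
\end{enumerate}
\end{facts*}

All our random choices come from one source.

\begin{lemmaA}
Let $d\ge2$ and $q\ge1$. A rotation $U$ of $\R^d$ can be generated from
$O\big(\log\binom{d+q}{q}\big)$ random bits, in time polynomial in $d$ and
$\log q$, so that
\[ \E f(Ux)\le2\|f\|_{L_2(\sigma)} \]
for every unit vector $x$ and every polynomial $f$ of degree at most $q$.
\end{lemmaA}

This follows from the spectral gap of Kac's walk by a method of O'Donnell,
Servedio and Paredes \cite{OSP}; the proof is in Appendix~\ref{app}. In
Section~\ref{single} we derive two consequences. The first is a
Johnson--Lindenstrauss estimate, of the kind iterated in \cite{KMN,KM}.

\begin{lemma}\label{halve}
Let $d\ge2$ and $d'=\lceil d/2\rceil$, and let $R$ be an integer with
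$\log d\le R\le d$. A linear isometry $W:\R^{d'}\to\R^d$ can be generated from
$O(R)$ random bits so that $\Phi=\sqrt{d/d'}\,W^t$ satisfies, for every $y\in\R^d$,
\[ \P\Big\{\big||\Phi y|-|y|\big|>\delta|y|\Big\}\le2^{1-4R}. \]
Here $\delta=C_0(R/d)^{1/4}$, and $C_0$ is a universal constant.
\end{lemma}

The second gives concentration of norms from a linear number of bits.

\begin{lemma}\label{conc}
Let $d\ge2$ and $0<\eta<1/2$. A rotation $U$ of $\R^d$ can be generated from
$O(d\log(1/\eta))$ random bits so that, for every norm on $\R^d$ and every unit
vector $x$,
\[ \P\Big\{\big|\|Ux\|-M\big|>20\eta M\Big\}\le C\exp\big(-c\eta^2d\,M^2/b^2\big). \]
\end{lemma}

We now describe $E$. For large universal constants $C_1,C_2$, put
\begin{gather*}
p=\lceil C_1k\eps^{-2}\log(1/\eps)\rceil,\qquad L=\lceil\log(N/k)\rceil,\\
R=pL^2,\qquad d_*=C_2\max(pK^2,R).
\end{gather*}
Choose $c_\eps$ so that $pK^2\le N$. Note that $\log N\le\log k+L\le R$.

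Let $d_0=N$, and let $d_{j+1}=\lceil d_j/2\rceil$ as long as $d_j>2d_*$. This stops
after $J\le L$ steps, possibly $J=0$, and
\[ pK^2\le d_J\le2d_*. \]
For $j<J$, take $W_j:\R^{d_{j+1}}\to\R^{d_j}$, $\Phi_j$ and $\delta_j$ from
Lemma~\ref{halve}. Since $d_{j+1}\le\frac23d_j$ and $d_j>2C_2R$, we can fix $C_2$ so that
\begin{equation}\label{sum}
\sum_{j<J}\delta_j\le1/10.
\end{equation}
Take a rotation $U$ of $\R^{d_J}$ from Lemma~\ref{conc}, with $\eta$ a small
constant multiple of $\eps$. All these choices are independent. Set
\[ V=W_0W_1\cdots W_{J-1},\qquad E=VU(\R^k), \]
where $\R^k$ is spanned by the first $k$ coordinate vectors. The number of random
bits is
\begin{equation}\label{nbits}
O\big(JR+d_*\log(1/\eta)\big)=O\big(pL^3+p(K^2+L^2)\log(1/\eps)\big),
\end{equation}
as stated in Theorem~\ref{upper}.

For the analysis we follow the dual unit ball under the maps $\Phi_j$. A map
generated from $O(R)$ bits cannot be expected to preserve its Gaussian width $w$.
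It does preserve the part of the width that is visible on $2^R$ points.

\begin{dfn}
For a compact set $T$, let
\[ w_R(T)=\max\{w(S)\;:\;S\subset T,\ 1\le|S|\le2^R\}. \]
\end{dfn}

\begin{lemma}\label{step}
Let $\Phi$ be as in Lemma~\ref{halve}, with $\delta<1$, and let $T\subset\R^d$ be a
convex body. With probability at least $1-2^{1-2R}$,
\[ w_R(\Phi T)\ge(1-\delta)w_R(T)\quad\text{and}\quad
b(\Phi T)\le(1+\delta)b(T)+\frac{C\,w_R(T)}{\sqrt R}. \]
\end{lemma}

The full width may decrease, but only by a controlled factor.

\begin{lemma}\label{mean}
Let $V:\R^d\to\R^N$ be a random linear isometry, and let $\Phi=\sqrt{N/d}\,V^t$.
Assume that $\P\{|\Phi u|<0.9\}\le\beta$ for every unit vector $u$. If $T$ is the dual
unit ball of a norm on $\R^N$, then with probability at least $1-2\beta$,
\[ w(\Phi T)\ge\sqrt d\,M/5. \]
\end{lemma}

These two lemmas are proved in Section~\ref{maxmean}.

\begin{proof}[Proof of Theorem~\ref{upper}]
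Let $T_0$ be the dual unit ball of a $K$-regular norm, so that $b(T_0)=b$, and
let $T_{j+1}=\Phi_jT_j$. Then
\begin{equation}\label{restr}
\|x\|_{T_J}=\sqrt{N/d_J}\;\|Vx\|,\qquad x\in\R^{d_J}.
\end{equation}
Apply Lemma~\ref{step} at each step, conditionally on the previous steps. By
Lemma~\ref{halve} and (\ref{sum}), Lemma~\ref{mean} applies to $V$ with
$\beta=J2^{1-4R}$. The conclusions all hold outside an event of probability at most
$4L2^{-2R}\le2^{-k-1}$. Fix $V$ outside this event.

By (\ref{sum}), for every $j\le J$,
\[ w_R(T_j)\le\tfrac{10}9w_R(T_J)\le\tfrac{10}9w(T_J). \]
Iterating the second inequality of Lemma~\ref{step}, and using $J/\sqrt R\le1/\sqrt p$, we get
\[ b(T_J)\le e^{1/10}\Big(b+\frac C{\sqrt R}\sum_{j<J}w_R(T_j)\Big)
\le2b+\frac{C\,w(T_J)}{\sqrt p}. \]
Lemma~\ref{mean} gives $w(T_J)\ge\sqrt{d_J}\,M/5\ge\sqrt p\,b/5$. Therefore
\[ b(T_J)\le C\,w(T_J)/\sqrt p. \]

Let $b',M'$ be the maximum and the mean of the norm (\ref{restr}) on the sphere.
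We have $b'=b(T_J)$ and $\sqrt{d_J}\,M'\ge w(T_J)$, so that $d_J(M'/b')^2\ge cp$.
Apply Lemma~\ref{conc} to this norm at each point of an $\eta$-net of $S^{k-1}$.
If $C_1$ is large enough, then outside an event of probability
\[ (3/\eta)^k\,Ce^{-c\eta^2p}\le2^{-k-1} \]
the value $\|Ux\|_{T_J}$ is within $20\eta M'$ of $M'$ on the whole net. By Fact~4 and
(\ref{restr}), $E$ is then $\eps$-spherical.
\end{proof}

\section{Bounds for a single vector}\label{single}

\begin{proof}[Proof of Lemma~\ref{halve}]
Put $\alpha=d/R\ge1$ and $t=\lceil8R/\log(4\alpha)\rceil$, so that $t\le4R$. Take $U$
from Lemma~A with $q=4t$, and let $W^ty$ consist of the first $d'$ coordinates of
$Uy$. Since $d/t\le\alpha\log(4\alpha)$,
\[ \log\binom{d+4t}{4t}\le4t\log\Big(e+\frac{ed}{4t}\Big)
=O(t\log(4\alpha))=O(R+\log d), \]
so $O(R)$ bits suffice.

The polynomial
\[ h(\theta)=\frac d{d'}\sum_{i\le d'}\theta_i^2-1 \]
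has mean zero and is $4$-Lipschitz on the sphere. For a unit vector $y$, Lemma~A
and Fact~1 give
\[ \E\,h(Uy)^{2t}\le2\|h\|_{L_{4t}}^{2t}\le2(Ct/d)^t. \]
Also $\big||\Phi y|-1\big|\le\big||\Phi y|^2-1\big|=|h(Uy)|$. Choose $C_0^2=8C$. By
Markov's inequality, the probability in the lemma is at most
\[ 2\Big(\frac{Ct}{d\delta^2}\Big)^t\le2\Big(\frac{4C}{C_0^2\sqrt\alpha}\Big)^t
=2(4\alpha)^{-t/2}\le2^{1-4R}. \qedhere \]
\end{proof}

For the next proof we smooth the indicator of the exceptional set by a
polynomial kernel. Smoothing at distance $\eta$ is enough even when $b/M$ is
large, because a typical displacement of length $\eta$ has norm $O(\eta M)$.

\begin{proof}[Proof of Lemma~\ref{conc}]
For unit vectors $z,\theta$, let
\[ \psi(z,\theta)=\frac1Z\Big(\frac{1+\langle z,\theta\rangle}2\Big)^q
=\frac1Z\Big(1-\frac{|z-\theta|^2}4\Big)^q, \]
where $Z$ makes $\psi$ a probability density in each variable. By Fact~4, a cap
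of radius $\eta/2$ has measure at least $(\eta/5)^d$. Hence
$Z\ge(\eta/5)^d(1-\eta^2/16)^q$, and
\begin{equation}\label{kernel}
\int_{|z-\theta|>\eta}\psi(z,\theta)\,d\sigma(\theta)\le(5/\eta)^de^{-3q\eta^2/16}\le1/4
\end{equation}
for $q=\lceil Cd/\eta^3\rceil$. Take $U$ from Lemma~A with this $q$. It uses
$O(d\log(1/\eta))$ bits.

Let $A=\{\theta\in S^{d-1}:|\|\theta\|-M|>\eta M\}$, and let
\[ f(z)=\int_A\psi(z,\theta)\,d\sigma(\theta). \]
This is a polynomial of degree at most $q$. On the sphere it takes values in
$[0,1]$ and has mean $\sigma(A)$.

We claim that $f(z)\ge1/2$ whenever $|\|z\|-M|>20\eta M$. Draw $\theta$ with density
$\psi(z,\cdot)$, and write $\theta=z\cos\phi+\xi\sin\phi$ with $0\le\phi\le\pi$ and $\xi$
uniform on the unit sphere of $z^\perp$. If $P$ is the orthogonal projection onto
$z^\perp$, Jensen's inequality gives
\[ \E\|\xi\|=\frac{\E\|Pg\|}{\E|Pg|}\le\frac{\E\|g\|}{\E|Pg|}\le2M. \]
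By Markov's inequality and (\ref{kernel}), with probability at least $1/2$ we have
both $\|\xi\|\le8M$ and $|z-\theta|\le\eta$. On this event,
\[ (1-\eta)\|z\|-8\eta M\le\|\theta\|\le\|z\|+8\eta M. \]
If $\|z\|<(1-20\eta)M$, the upper bound shows that $\theta\in A$. If
$\|z\|>(1+20\eta)M$, the lower bound exceeds $(1+11\eta-20\eta^2)M>(1+\eta)M$, and
again $\theta\in A$. This proves the claim.

The probability in the lemma is therefore at most
\[ 2\,\E f(Ux)\le4\|f\|_{L_2}\le4\sqrt{\sigma(A)}, \]
and Fact~1 completes the proof.
\end{proof}

\section{The maximum and the mean on a subspace}\label{maxmean}

\begin{proof}[Proof of Lemma~\ref{step}]
Let $S\subset T$ attain $w_R(T)$. Put $\rho=Cw_R(T)/\sqrt R$, and let $\mathcal N$ be a
maximal $\rho$-separated subset of $T$. If $C$ is large enough, then
$|\mathcal N|<2^R$: otherwise, by Fact~2, some $2^R$ points of $\mathcal N$ would have width
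greater than $w_R(T)$.

Apply Lemma~\ref{halve} to the points of $\mathcal N$ and to the differences of
unordered pairs of points of $S$. These are at most $2^{2R}$ vectors. With
probability at least $1-2^{1-2R}$, all their lengths are preserved within a factor
$1\pm\delta$. Then Fact~3 gives
\[ w_R(\Phi T)\ge w(\Phi S)\ge(1-\delta)w_R(T). \]
Every $y\in T$ is within distance $\rho$ of some $y'\in\mathcal N$, and the operator
norm of $\Phi$ is at most $\sqrt2$. Hence
\[ |\Phi y|\le|\Phi y'|+\sqrt2\rho\le(1+\delta)b(T)+\sqrt2\rho. \qedhere \]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{mean}]
The function $A\mapsto\E\|Ag\|$ is a norm on the symmetric $N\times N$ matrices. By
the Hahn--Banach theorem, there is a symmetric matrix $\Sigma$ such that
\[ \Tr\Sigma=\E\|g\|\quad\text{and}\quad\Tr(A\Sigma)\le\E\|Ag\|
\ \text{ for every symmetric }A. \]
For a unit vector $u$, Jensen's inequality gives $\E\|(I-uu^t)g\|\le\E\|g\|$, and
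hence $\langle\Sigma u,u\rangle\ge0$. Thus $\Sigma=\sum_i\alpha_iu_iu_i^t$ with unit
vectors $u_i$, weights $\alpha_i\ge0$, and
\[ \sum_i\alpha_i=M\,\E|g|\ge M\sqrt N/2. \]

By Markov's inequality, with probability at least $1-2\beta$ the indices with
$|\Phi u_i|\ge0.9$ carry at least half of the total weight. Taking $A=VV^t$, we then obtain
\[ w(\Phi T)=\sqrt{\frac Nd}\;\E\|VV^tg\|
\ge\sqrt{\frac dN}\,\sum_i\alpha_i|\Phi u_i|^2
\ge\frac{0.81}4\sqrt d\,M. \qedhere \]
\end{proof}

\section{Lower bounds}\label{lowersec}

We build each counterexample as the maximum of two norms. The first makes $M$
large, but is small on a prescribed finite set. This device goes back to the
lower bounds for volume computation of Elekes \cite{E} and B\'ar\'any and
F\"uredi \cite{BF}.

\begin{lemma}\label{hide}
Let $X\subset S^{N-1}$ be finite and nonempty, and let
$\tau=\sqrt{2\log(4N|X|)/N}$. There is a symmetric compact set $Y\subset S^{N-1}$
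containing an orthonormal basis, such that the norm $\|\cdot\|_Y$ has $M\ge1/2$ and
$\|v\|_Y\le\tau$ for all $v\in X$.
\end{lemma}

\begin{proof}
Let $Y$ consist of the unit vectors $y$ with $|\langle y,v\rangle|\le\tau$ for all
$v\in X$. By Fact~1, its complement has measure at most $1/(2N)$. Hence a random
orthonormal basis lies in $Y$ with probability at least $1/2$. Since $\|y\|_Y=1$ for
$y\in Y$, we have $M\ge\sigma(Y)\ge1/2$.
\end{proof}

The second norm is polyhedral, and dominates the first on all the candidate
subspaces. To see that it is not Euclidean there, we use a local form of the
fact that a polytope close to a ball has exponentially many facets.

\begin{dfn}
Let $T$ be a finite symmetric set. An element $y\in T$ is {\em active} at $x$ if
$\langle y,x\rangle>\|x\|_T/4$.
\end{dfn}

\begin{lemma}\label{active}
Let $E$ be a $k$-dimensional subspace that is $D$-Euclidean for $\|\cdot\|_T$.
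If at most $m$ elements of $T$ are active at almost every $x\in E$, then
$k\le CD^2\log(2m)$.
\end{lemma}

\begin{proof}
Identify $E$ with $\R^k$ so that $|x|/D\le\|x\|_T\le|x|$. The functionals in $T$
become vectors of length at most $1$. Put $\mu=\E\|g\|_T\ge\sqrt k/(2D)$. We may
assume that $\mu\ge20$.

Let $g'$ be an independent copy of $g$, and let $y\in T$ maximize
$\langle y,g+g'\rangle$, with a fixed rule for ties. Then $y$ is independent of $g-g'$.
By Chebyshev's inequality and Fact~1, the inequalities
\[ \|g+g'\|_T\ge1.2\mu,\qquad|\langle y,g-g'\rangle|\le0.2\mu,\qquad\|g\|_T<2\mu \]
fail with probabilities at most $50/\mu^2$, $50/\mu^2$ and $1/\mu^2$. Hence they all
hold with probability at least $1/2$. In that case both $\langle y,g\rangle$ and
$\langle y,g'\rangle$ are at least $\mu/2$, and $y$ is active at $g$.

Let $S(g)$ consist of $0$ and the elements active at $g$. By independence and Fact~2,
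\[ \mu/4\le\E\|g'\|_{S(g)}=\E\,w(S(g))\le C\sqrt{\log(2m)}. \qedhere \]
\end{proof}

For the rest of this section, fix $a=a(D)\in(0,1)$ so small that the conclusion of
Lemma~\ref{active} is false whenever $\log(2m)\le3ak$. Put $s=\lfloor ak\rfloor$.
The constant $c_D$ will be sufficiently small in terms of $a$. In particular, $k$ is large
and $s\ge ak/2$.

\begin{proof}[Proof of Theorem~\ref{lower}, part 1]
Split the coordinates into $\lceil N/s\rceil\le2N/s$ blocks of size at most $s$. Take a
$1/2$-net of the unit sphere of each block, and let $T$ consist of these points
and their negatives. Then $|T|\le2N5^s$, so $\log(2|T|)\le3ak$. By Lemma~\ref{active},
no subspace of dimension $k$ is $D$-Euclidean for $\|\cdot\|_T$. Looking at the block where
$x$ is longest, we also get
\[ \sqrt{s/(8N)}\;|x|\le\|x\|_T\le|x|. \]

Suppose that $B+\log Q<c_DkK^2$. Run the algorithm on each of the $2^B$ strings of
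random bits, answering up to $Q$ queries according to $\|\cdot\|_T$. Let $X$ be a
nonempty set of at most $2^B(Q+5^k)$ unit vectors that contains the
normalizations of all these nonzero queries, and a $1/2$-net of the unit sphere of every
$k$-dimensional output. Since $c_DK^2\ge1$,
\[ \log(4N|X|)\le c_DkK^2+5k\le6c_DkK^2. \]
Take $Y$ and $\tau$ from Lemma~\ref{hide}, and define
\[ \|x\|=\max\Big(\|x\|_T,\ \frac2K\|x\|_Y\Big). \]
This norm has $b\le1$ and $M\ge1/K$, so it is $K$-regular. If $x$ is a query or belongs
to an output, then by Fact~4
\[ \frac2K\|x\|_Y\le\frac{4\tau}K|x|\le4\sqrt{12c_Dk/N}\;|x|\le\|x\|_T. \]
Thus the algorithm runs on $\|\cdot\|$ exactly as it did on $\|\cdot\|_T$, and none of its
outputs is $D$-Euclidean. This is a contradiction.
\end{proof}

For part 2 we take the functionals from the subspaces themselves, and give them
random lengths. The random levels below are borrowed from the distance oracles
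of Thorup and Zwick \cite{TZ}.

\begin{proof}[Proof of Theorem~\ref{lower}, part 2]
Put $\lambda=\log(N/k)\ge\log(1/c_D)$, and suppose that
$\log|\mathcal F|<c_Dk\lambda$. Let $X$ be the union of $1/2$-nets of the unit spheres of
the members of $\mathcal F$, with $|X|\le5^k|\mathcal F|$. Since
$\log N\le k+c_Dk\lambda$,
\[ \Lambda:=\log(4N|X|)\le2c_Dk\lambda+6k. \]
Take $Y$ and $\tau=\sqrt{2\Lambda/N}$ from Lemma~\ref{hide}, and let
$H=\lceil\Lambda/s\rceil$. For small $c_D$,
\begin{equation}\label{levels}
H\le\lambda/8,\qquad4\tau\le C\sqrt{\lambda2^{-\lambda}}\le2^{-\lambda/4}\le4^{-H}.
\end{equation}

Give the points $v\in X$ independent levels $\ell(v)\in\{0,1,2,\dots\}$, with
$\P\{\ell(v)\ge j\}=2^{-sj}$. Define
\[ T=\{\pm4^{\ell(v)-H}v\;:\;v\in X\},\qquad\|x\|=\max(\|x\|_T,\|x\|_Y). \]
With probability at least $1-|X|2^{-sH}\ge3/4$, all the levels are less than $H$. Then
$\|x\|_Y\le\|x\|\le|x|$, so the norm is $2$-regular. Its unit ball lies between the
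Euclidean ball and a circumscribed cube, so it is in John's position. If $x$ belongs to
a member of $\mathcal F$, then by Fact~4 and (\ref{levels})
\[ \|x\|_Y\le2\tau|x|\le\tfrac12\,4^{-H}|x|\le\|x\|_T. \]
Hence $\|\cdot\|=\|\cdot\|_T$ on every member. It remains to count active elements.

Given $x$, list the points of $X$ in decreasing order of $|\langle v,x\rangle|$, with a
fixed rule for ties. Suppose that a point $v$ of level $j$ gives an active element
(at most one of its two signs can do so). For any $v'$ of higher level,
\[ 4^{j+1-H}|\langle v',x\rangle|\le\|x\|_T<4^{j+1-H}|\langle v,x\rangle|. \]
So $v$ precedes every point of higher level. Consequently, if $t$ points of level $j$
give active elements, then the first $t$ points of level at least $j$ all have level
exactly $j$. For a fixed ordering and a fixed $j$, this event has probability at
most $(1-2^{-s})^t$. We take $t=2^s\lceil k^2\lambda\rceil$, which makes it at most
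$e^{-k^2\lambda}$.

The ordering is determined by the signs of the linear forms $\langle v\pm v',x\rangle$.
On a member of $\mathcal F$, the forms that do not vanish identically define fewer than
$|X|^2$ hyperplanes, and these cut the member into at most $|X|^{2k}$ open cells. So,
apart from sets of measure zero, the number of orderings and levels to consider is
at most
\[ H\,|\mathcal F|\,|X|^{2k}\le2^{k^2\lambda}. \]
The probability that any of the corresponding events occurs is at most
$(2/e)^{k^2\lambda}\le1/4$.

We can therefore choose levels, all less than $H$, so that at most $m=Ht$ elements are
active at almost every point of every member. Since $k\ge c_D^{-1}\log\log N$,
\[ \log(2m)\le s+C(\log k+\log\log N)\le3ak. \]
By Lemma~\ref{active}, no member of $\mathcal F$ is $D$-Euclidean, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{tight}]
An $\eps$-spherical subspace is $2$-Euclidean, so we use Theorem~\ref{lower} with $D=2$.
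For $K\ge1/c_D$, both lower bounds follow from part 1. For $2\le K<1/c_D$, part 2 applied
to the set of possible outputs shows that $\Omega(k)=\Omega(kK^2)$ bits are needed.

The upper bound on the number of bits is Theorem~\ref{upper}. For the deterministic
algorithm, apply that theorem with $\eps'=c\eps$ and go through all the strings of
random bits. Evaluate the norm on an $\eps'$-net of the unit sphere of each output, and stop
when the values differ by a factor of at most $1+\eps'$. Some output passes this test, and by
Fact~4 any output that passes is $\eps$-spherical.
\end{proof}

\appendix

\section{Proof of Lemma A}\label{app}

Let $\mathcal H\subset L_2(\sigma)$ be the space of polynomials of degree at most $q$ with
mean zero on $S^{d-1}$. Its dimension is at most $n=\binom{d+q}q$. The sum of the squares
of an orthonormal basis of $\mathcal H$ is rotation invariant, and hence equals
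$\dim\mathcal H$ everywhere. Therefore
\[ \|f\|_\infty\le\sqrt n\,\|f\|_{L_2},\qquad f\in\mathcal H. \]
For a finite list of rotations $(U_v)$, let $\mathcal A$ be the average of the orthogonal
operators $\rho_v:f\mapsto f\circ U_v$ on $\mathcal H$. It suffices to find a list with
$\|\mathcal A\|\le n^{-1/2}$. Indeed, for a polynomial $f$ with mean $\bar f$ and a random
entry $U$ of the list, we then have
\[ \E f(Ux)=\bar f+\mathcal A(f-\bar f)(x)\le\bar f+\|f-\bar f\|_{L_2}\le2\|f\|_{L_2}. \]

One step of Kac's walk rotates a random coordinate plane through a uniform angle. Its
averaging operator on $L_2(S^{d-1})$ is positive semidefinite and has spectral gap
$\frac{d+2}{2d(d-1)}\ge\frac1{2d}$ (see \cite{CCL,Ma}; the order of the gap is due to
Janvresse \cite{J}). On $\mathcal H$ this operator does not change if the angle is
restricted to multiples of $2\pi/(q+1)$. List these rotations, and add copies of the
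identity until the length is a power of $4$. The list has length $O(d^2q)$, and
$\|\mathcal A\|\le1-1/(8d)$.

We improve it by the derandomized squaring of Rozenman and Vadhan \cite{RV}. For
$0<\gamma\le1/8$ and $m$ a power of $4$, there is a regular graph on $m$ vertices whose
transition matrix $P$ has all nontrivial eigenvalues in $[-\gamma,\gamma]$, and whose degree
is a power of $4$ not exceeding $\gamma^{-C}$. A given neighbour of a vertex can be computed
in time polynomial in $\log(m/\gamma)$. Even powers of the Margulis--Gabber--Galil graphs have
these properties \cite{HLW}.

Replace a list of length $m$ by the list of products $U_vU_u$ over the directed edges
$(u,v)$ of this graph. We can write $P_{uv}=(1-\gamma)/m+\gamma G_{uv}$, where the matrix
$G$ has operator norm at most $1$. The new averaging operator is
\[ (1-\gamma)\mathcal A^2+\frac\gamma m\sum_{u,v}G_{uv}\rho_u\rho_v. \]
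Thus a bound $\|\mathcal A\|\le\mu$ becomes $(1-\gamma)\mu^2+\gamma$, at the cost of
$O(\log(1/\gamma))$ additional random bits.

First use $\gamma=1/8$. While $\mu\ge1/2$, each step multiplies $1-\mu$ by at least $21/16$,
so after $O(\log d)$ steps we may take $\mu=1/2$. From then on use $\gamma=\mu^2/2$. Each step
now squares the quantity $3\mu/2$, so we reach $\mu\le n^{-1/2}$ after $\log\log n+O(1)$
further steps. The costs of these steps grow geometrically and add up to $O(\log n)$.

In total we use $O(\log(dq)+\log n)=O(\log n)$ random bits. Each entry of the final list is a
product of $d^{O(1)}\log n$ plane rotations, which can be found from its index in time
polynomial in $d$ and $\log q$. \qed

\end{document}
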